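\documentclass[aps,prd,10pt,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\begin{document}

\title{Finite range and finite lifetime of entanglement between harmonic oscillators in de Sitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two comoving harmonic oscillators in de Sitter space have been argued to keep a non-zero entanglement at late times, at any separation. We solve this problem at leading order in the coupling, with retardation and vacuum noise included, for a massless scalar and for the graviton. Oscillators of frequency $\Omega$ can be entangled, by some choice of the time dependence of the coupling, only up to a finite initial separation. For $\Omega\gg H$ this range is $c_*\Omega/H^2$, with $0.22<c_*<0.25$ for the scalar and $0.170<c_*<0.172$ for the graviton. Entanglement created deep inside the horizon survives horizon exit, but vanishes after a finite number of e-folds, which we compute. We also find the switching-independent part of the late-time amplitude in closed form. Vacuum fluctuations reduce it from $e^{-\pi\Omega/H}$ to $e^{-3\pi\Omega/H}$.
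\end{abstract}

\maketitle

\section{Introduction}

Two quantum systems that interact through a quantum field can become entangled. This fact underlies the proposals to test the quantum nature of gravity in the laboratory \cite{Bose17,MV17}, and in flat spacetime it has been worked out for a pair of harmonic oscillators \cite{Bose22}.

The cosmological version of the problem has been approached in two ways. The first replaces the field by a potential. Brahma and Seenivasan did so for gravity \cite{BS}. Chakraborty, Mazumdar and Pradhan \cite{CMP}, whose setting we adopt, derived an instantaneous Hamiltonian for two comoving oscillators that exchange a massless scalar in de Sitter (dS) space. Their concurrence saturates at late times. Its limit falls as $(Hd)^{-2}$ with the separation and as $e^{-\pi\Omega/H}$ with the frequency, but never vanishes. They argued that graviton exchange only rescales it. In this approach the state of the pair stays pure, so the Gibbons--Hawking radiation \cite{GH} plays no role.

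The second approach, entanglement harvesting, keeps the field and its noise but has relied on Gaussian switching. For a conformally coupled scalar, entanglement is then generated up to a distance $2H^{-1}$, and for a minimally coupled one only inside the horizon \cite{VM,Nambu}. Kukita and Nambu went farther by using many detectors \cite{KN2}. They also found numerically that entanglement generated by the conformal field can outlast horizon exit \cite{KN1}. Recently, exchange and vacuum correlations were found numerically to interfere in dS \cite{ZTM}. A fixed switching profile cannot establish a true range, however. In flat spacetime suitable profiles give entanglement at every distance \cite{RRS}, and their optimization is an active subject \cite{MP}.

How far apart, then, can two oscillators in dS be entangled, and for how long? We answer both questions at leading order in the coupling, which is also the order used in \cite{CMP}. Let $d$ be the proper separation when the coupling begins.
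\begin{enumerate}
\item[(a)] At each frequency there is a finite range $d_*$. Entanglement can be generated for $d<d_*$, and no switching functions generate it for $d>d_*$. As $\Omega/H\to\infty$,
\begin{equation}\label{main}
d_*=c_*\,\frac{\Omega}{H^2}\,[1+o(1)]~,\qquad
0.22<c_*^{\rm scalar}<0.25~,\qquad 0.170<c_*^{\rm graviton}<0.172~.
\end{equation}
The constant is determined exactly by the norm of an explicit integral operator.
\item[(b)] For $Hd\ll1$ and a coupling held constant, the entanglement lasts for a number of e-folds proportional to $(Hd)^{-3}$ for the scalar and $(Hd)^{-5}$ for the graviton. After that the state is separable.
\item[(c)] The switching-independent part of the late-time amplitude has the closed form \eqref{Mstar}. It equals the exchange contribution times $-2/(e^{2\pi\Omega/H}-1)$.
\end{enumerate}

Section~\ref{setup} describes the setup, and Section~\ref{kernels} obtains the field correlators. We derive (c) and (b) in Section~\ref{evolution} and (a) in Section~\ref{range}.

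\emph{Notations and Conventions:} We set $\hbar=c=H=1$, so that $ds^2=-dt^2+e^{2t}d\mathbf{x}^2$. We write $u=e^{-t}$ for minus the conformal time, $\nu=\Omega/H>0$ and $L=Hd$. The Fourier transform is $\tilde f(\omega)=\int dt\,f(t)e^{i\omega t}$.

\section{Entanglement in the presence of field noise: The basic setup}\label{setup}

Two identical oscillators, A and B, have mass $m$ and frequency $\Omega$. Their centres are comoving and separated by $L$ along the $x$ axis, and they vibrate along that axis. They start in their ground states, and the field starts in the Bunch--Davies vacuum. For both mediators the interaction has the form
\begin{equation}\label{Hint}
\hat H_{\rm int}=\lambda\sum_{j=A,B}\chi_j(t)\left(\hat b_je^{-i\nu t}+\hat b_j^\dagger e^{i\nu t}\right)\hat{\mathcal O}_j(t)~.
\end{equation}
Here $\hat{\mathcal O}_j$ is linear in the field and is evaluated at the centre of oscillator $j$. The switching functions $\chi_j$ are real, smooth and compactly supported, and they vanish for $t\le0$. For $L>1$ no signal can pass between the oscillators while they are coupled.

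To order $\lambda^2$, the Dyson series gives $\langle\hat b_j^\dagger\hat b_j\rangle=\lambda^2P_j$ and $\langle\hat b_A\hat b_B\rangle=-\lambda^2M$, where
\begin{align}
P_j&=\int dt\,dt'\,\chi_j(t)\chi_j(t')e^{-i\nu(t-t')}\langle\hat{\mathcal O}_j(t)\hat{\mathcal O}_j(t')\rangle~,\label{P}\\
M&=\int dt\,dt'\,\chi_A(t)\chi_B(t')e^{i\nu(t+t')}W_F(t,t')~,\qquad W_F=\langle{\rm T}\,\hat{\mathcal O}_A(t)\hat{\mathcal O}_B(t')\rangle~.\label{M}
\end{align}

The final state is Gaussian, so it is separable exactly when its partial transpose obeys the uncertainty relation \cite{Simon}. That relation is the positivity of the matrix of second moments of $(\hat b_A,\hat b_B,\hat b_A^\dagger,\hat b_B^\dagger)$, which equals ${\rm diag}(0,0,1,1)$ at $\lambda=0$. After partial transposition, the upper block has diagonal entries $\lambda^2P_A,\lambda^2P_B$ and off-diagonal entries of modulus $\lambda^2|M|$. All other moments, including the local squeezing $\langle\hat b_j^2\rangle$, affect the two small eigenvalues only at order $\lambda^4$. Hence, at leading order,
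\begin{equation}\label{criterion}
\text{entangled}\iff|M|^2>P_AP_B~,\qquad C=2\lambda^2\max\left\{0,\,|M|-\sqrt{P_AP_B}\right\}~.
\end{equation}
Here $C$ is the concurrence on the two lowest levels \cite{MST}. A potential model amounts to setting $P_j=0$ and approximating $M$. All our statements about entanglement refer to \eqref{criterion}, that is, to weak coupling at fixed switching functions.

\section{Scalar field and graviton on de Sitter background: The correlators}\label{kernels}

For two points at comoving distance $r$, define
\begin{equation}
\tau=u'-u~,\quad\sigma=r^2-(\tau-i0)^2~,\quad T=\frac{t+t'}{2}~,\quad s=t-t'~,\quad\ell=re^T~,\quad S=4\sinh^2\frac s2~.
\end{equation}
Then $\sigma=uu'D$ with $D=\ell^2-S$. Time ordering replaces $D$ by $\ell^2-S+i0$.

We begin with the scalar. As in \cite{CMP}, a massless minimally coupled field $\phi$ couples to the trace of the stress tensor with strength $\mathcal G$. For a slowly moving mass the interaction energy is $m\mathcal G\phi$, and its term linear in the proper displacement is $m\mathcal G\,\delta\hat x\,u\,\partial_x\phi$. This is \eqref{Hint} with $\mathcal O=2\pi u\,\partial_x\phi$ and $\lambda^2=m\mathcal G^2/(8\pi^2\Omega)$. The mode functions are $\phi_k=(1-iku)e^{iku}/\sqrt{2k^3}$, and they give \cite{AF}
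\begin{equation}
4\pi^2\langle\phi\phi'\rangle=\frac{uu'}{\sigma}-\frac12\ln\sigma+\text{constant}~.
\end{equation}
The infrared divergent constant drops out on applying $-uu'\partial_r^2$. The correlator of $\mathcal O$ is therefore
\begin{equation}\label{WS}
W^{\rm scalar}=-\partial_\ell^2\frac1D+\partial_\ell\frac{\ell}{D}
=-uu'\,\frac{r^2+\tau^2}{\sigma^2}-(uu')^2\,\frac{6r^2+2\tau^2}{\sigma^3}~.
\end{equation}

The graviton cannot be treated by rescaling this result. A freely falling oscillator conserves its momentum, so it has no oscillating mass dipole. Its leading coupling is $\frac12Q^{ij}E_{ij}$, where $Q^{ij}$ is its quadrupole moment and $E_{ij}$ is the electric part of the Weyl tensor \cite{GR,PRM}. This coupling is gauge invariant, because the Weyl tensor of dS vanishes. For two masses $m/2$ at $\pm(R+\delta\hat x)$, the term linear in $\delta\hat x$ is $mR\,\delta\hat x\,E_{xx}$.

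The Weyl correlator in dS is known \cite{Weyl}, and the component we need is quickly derived. Each tensor polarization is $\gamma_{ij}=\sqrt{32\pi G}\,e_{ij}\phi$, and $E_{ij}=-\frac14u^2(\partial_u^2+\nabla^2)\gamma_{ij}$. We have $(\partial_u^2-k^2)\phi_k=i\sqrt{2k^3}\,ue^{iku}$. The polarization sum of $|e_{xx}|^2$ is $\frac12(1-z^2)^2$, where $z=k_x/k$. Thus
\begin{equation}
\langle E_{xx}E'_{xx}\rangle=\frac{G(uu')^3}{2\pi}\int_{-1}^1dz\,(1-z^2)^2\int_0^\infty dk\,k^5e^{-ik(\tau-rz)}=\frac{64G}{\pi}\frac{(uu')^3}{\sigma^3}~.
\end{equation}
With $\mathcal O=(\pi/64G)^{1/2}E_{xx}$ and $\lambda^2=32GmR^2/(\pi\Omega)$, this gives
\begin{equation}\label{WG}
W^{\rm graviton}=D^{-3}~.
\end{equation}

The noise is obtained by setting $r=0$. The two correlators become $2D^{-2}+D^{-1}$ and $D^{-3}$, with $D=-4\sinh^2[(s-i0)/2]$. Using $\int ds\,e^{-i\omega s}D^{-\Delta}=e^{-\pi\omega}|\Gamma(\Delta+i\omega)|^2/\Gamma(2\Delta)$, we find the spectrum
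\begin{equation}\label{rho}
\rho(\omega)\equiv\int ds\,e^{-i\omega s}W=e^{-\pi\omega}|h(i\omega)|^2~,\qquad
h^{\rm scalar}(y)=\frac{(2+y)\Gamma(1+y)}{\sqrt3}~,\qquad h^{\rm graviton}(y)=\frac{\Gamma(3+y)}{\sqrt{120}}~.
\end{equation}
Explicitly,
\begin{equation}
\rho^{\rm scalar}=\frac{2\pi}{3}\frac{\omega(\omega^2+4)}{e^{2\pi\omega}-1}~,\qquad
\rho^{\rm graviton}=\frac{\pi}{60}\frac{\omega(\omega^2+1)(\omega^2+4)}{e^{2\pi\omega}-1}~.
\end{equation}

Two properties of $\rho$ will be used. The first is detailed balance, $\rho(\omega)=e^{-2\pi\omega}\rho(-\omega)$. The second is that $\rho$ is decreasing. For $\omega<0$, the factor $\omega/(e^{2\pi\omega}-1)$ and the remaining even polynomial both decrease. For $\omega>0$, the logarithmic derivative of the former is at most $-\pi$, and that of the latter is at most $3/2$.

Since $\chi_j$ is real, $|\tilde\chi_j|$ is even, and \eqref{P} becomes
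\begin{equation}\label{Pw}
P_j=\int\frac{d\omega}{2\pi}\,w(\omega)|\tilde\chi_j(\omega)|^2~,\qquad w(\omega)=\frac12\left[\rho(\nu-\omega)+\rho(\nu+\omega)\right]~.
\end{equation}

\section{Entanglement evolution for oscillators starting inside the horizon}\label{evolution}

In this section both oscillators are switched on by the same smooth ramp $\chi$, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge t_1$. We study $L\to0$ at fixed $\nu$ and fixed ramp.

Our starting point is the Mellin--Barnes formula
\begin{equation}
(\ell^2-S+i0)^{-\Delta}=(-1)^\Delta\int\frac{d\mu}{2\pi i}\frac{\Gamma(\mu)\Gamma(\Delta-\mu)}{\Gamma(\Delta)}\,e^{i\pi\mu}\ell^{-2\mu}S^{\mu-\Delta}~,\qquad{\rm Re}\,\mu=\Delta-\tfrac14~.
\end{equation}
Inserting it in \eqref{WS}, \eqref{WG} and \eqref{M}, with $\ell=Le^T$, gives
\begin{align}
M&=\sum_\Delta\int_{{\rm Re}\,\mu=\Delta-\frac14}\frac{d\mu}{2\pi i}\,B_\Delta(\mu)\,e^{i\pi\mu}L^{-2\mu}\int ds\,S^{\mu-\Delta}\,Y(s,\mu)~,\label{MB}\\
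Y(s,\mu)&=\int dT\,e^{2(i\nu-\mu)T}\chi_A(T+\tfrac s2)\chi_B(T-\tfrac s2)~.
\end{align}
The scalar has the terms $\Delta=1,2$ and the graviton has the single term $\Delta=3$, with
\begin{equation}
B_1=(2\mu-1)\Gamma(\mu)\Gamma(1-\mu)~,\quad B_2=-2(2\mu-1)\Gamma(\mu)\Gamma(2-\mu)~,\quad B_3=-\tfrac12\Gamma(\mu)\Gamma(3-\mu)~.
\end{equation}

To justify \eqref{MB}, first give $L^2$ a small positive phase, which makes all the integrals absolutely convergent. The integrand of $Y$ is supported in $T\ge|s|/2$. Repeated integration by parts then gives, for all $k$ and $N$,
\begin{equation}\label{Ybound}
|\partial_s^kY|\le K_{kN}\,e^{-|s|{\rm Re}\,\mu}(1+|\mu|)^{-N}
\end{equation}
in any closed vertical strip with ${\rm Re}\,\mu>0$. The constants depend on the switching functions only through bounds on them and their derivatives. Since $B_\Delta e^{i\pi\mu}$ grows at most polynomially, the phase of $L^2$ can be removed.

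By \eqref{Ybound}, the integrand of the $s$ integral decays as $e^{-\Delta|s|}$. Near $s=0$ it is $|s|^{2\mu-2\Delta}$ times a smooth even function. Subtracting Taylor polynomials continues the integral to the left, with simple poles at $\mu=\Delta-\frac12,\Delta-\frac32,\dots$ and rapid decay in ${\rm Im}\,\mu$.

\subsection{Asymptotic value of the amplitude}

Suppose that the coupling is never switched off. By \eqref{Ybound} and dominated convergence, this is the limit of a late switch-off. One integration by parts gives
\begin{equation}
Y=\frac{X(s,\mu)}{2(\mu-i\nu)}~,\qquad X=\int dT\,e^{2(i\nu-\mu)T}\,\partial_T\!\left[\chi(T+\tfrac s2)\chi(T-\tfrac s2)\right]~.
\end{equation}
The last integrand is supported in $|s|/2\le T\le|s|/2+t_1$. Hence $X$ is entire in $\mu$ and obeys \eqref{Ybound} in every vertical strip. Moreover, $X(s,i\nu)=1$ for every ramp.

We now move the contours in \eqref{MB} to ${\rm Re}\,\mu=-\frac14$. They cross poles at positive half-integers, at $\mu=0$ and at $\mu=i\nu$. Therefore
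\begin{equation}\label{expansion}
M=\sum_{p\ {\rm odd},\ 1\le p\le q}A_pL^{-p}+A_0+M_*L^{-2i\nu}+O(L^{1/2})~,
\end{equation}
where $q=3$ for the scalar and $q=5$ for the graviton. The residue at $\mu=q/2$ is
\begin{equation}\label{Aq}
A_q=\beta_q\int dt\,\chi(t)^2e^{(2i\nu-q)t}~,\qquad\beta_3=2\pi i~,\qquad\beta_5=-\frac{3\pi i}{8}~.
\end{equation}
As a check, \eqref{Aq} is the amplitude produced by the potentials $m^2\mathcal G^2\delta\hat x_A\delta\hat x_B/(2\pi\ell^3)$ and $-24Gm^2R^2\delta\hat x_A\delta\hat x_B/\ell^5$. These are the static dipole and Newtonian quadrupole interactions.

Delaying the ramp by $\delta$ multiplies $A_p$ by $e^{(2i\nu-p)\delta}$, so these terms record how the coupling began. The coefficient $M_*$ does not depend on the ramp. To compute it we use
\begin{equation}
\int ds\,S^{\beta}=\frac{2\Gamma(-\beta)\Gamma(2\beta+1)}{\Gamma(\beta+1)}~,
\end{equation}
which follows on substituting $e^{-|s|}$ as the variable, and which we continue to $\beta=i\nu-\Delta$. With $\kappa=i\nu$, the three terms of $e^{\pi\nu}M_*$ are
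\begin{equation}
\Gamma(1-\kappa)^2\Gamma(2\kappa)~,\qquad\frac{\Gamma(2-\kappa)^2\Gamma(2\kappa)}{3-2\kappa}~,\qquad\frac{\Gamma(3-\kappa)^2\Gamma(2\kappa)}{8(1-2\kappa)(3-2\kappa)(5-2\kappa)}~,
\end{equation}
for $\Delta=1,2,3$ respectively. The first two combine through $3-2\kappa+(1-\kappa)^2=(2-\kappa)^2$. For both mediators we obtain
\begin{equation}\label{Mstar}
M_*=e^{-\pi\nu}h(-i\nu)^2\,\Gamma(2i\nu)\prod_p\frac{p}{p-2i\nu}~,\qquad
|M_*|=\rho(\nu)\sqrt{\frac{\pi}{2\nu\sinh2\pi\nu}}\,\prod_p\Big(1+\frac{4\nu^2}{p^2}\Big)^{-1/2}~.
\end{equation}
The product runs over $p=3$ for the scalar and $p=1,3,5$ for the graviton.

This is the counterpart of the asymptotic amplitude of \cite{CMP}, where an integral that diverges at early times is defined by continuing a Gamma function. It has three notable features.

(i) Its contribution to $M$ depends on the separation only through a phase. This is required by dS invariance, since rescaling the comoving separation is a time translation.

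(ii) Up to powers of $\nu$, it falls as $e^{-3\pi\nu}$. To see why, split $W_F$ into its real part, which describes vacuum correlations, and $i\,{\rm Im}\,W_F$, which is fixed by the commutator and describes exchange \cite{TM}. Keeping only the exchange part replaces $e^{i\pi\mu}$ by $i\sin\pi\mu$ in \eqref{MB}. At $\mu=i\nu$ this yields the exact relation
\begin{equation}\label{FDT}
M_*=-\frac{2}{e^{2\pi\nu}-1}\,M_*^{\rm exchange}~.
\end{equation}
Exchange alone thus reproduces the exponent $e^{-\pi\nu}$ of \cite{CMP}. Vacuum correlations cancel it, leaving a remainder fixed by the Gibbons--Hawking occupation number. Equation~\eqref{FDT} is an exact instance of the interference seen numerically in \cite{ZTM}.

(iii) The noise grows by $\rho(\nu)$ per e-fold, as we show next. At $\Omega=H$, Eq.~\eqref{Mstar} gives $|M_*|<0.08\,\rho(\nu)$, which is less than the noise of a tenth of an e-fold.

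\subsection{Lifetime of the entanglement}

Now let the coupling last for $\mathcal N>2t_1$ e-folds, with $\chi_A=\chi_B=\chi(t)\chi(\mathcal N-t)$. The bound \eqref{Ybound} is uniform in $\mathcal N$. We move the contour of the term with the largest $\Delta$ to ${\rm Re}\,\mu=(q-1)/2$, crossing only the pole at $q/2$. The scalar term with $\Delta=1$ is $O(L^{-3/2})$ as it stands. Hence, uniformly in $\mathcal N$,
\begin{equation}
M=L^{-q}\left[A_q+O(L)+O(e^{-q\mathcal N})\right]~.
\end{equation}

The noise \eqref{P} is the distribution $e^{-i\nu s}W(s)$ applied to the autocorrelation of the switching function. This autocorrelation is $\mathcal N+O(1+|s|)$, and its derivatives are bounded uniformly in $\mathcal N$. Since $W$ decays exponentially, $P_j=\rho(\nu)\mathcal N+O(1)$.

Assume $A_q\ne0$. This holds for every sufficiently short ramp, because $A_q\to\beta_q/(q-2i\nu)$ as $t_1\to0$ for ramps with $0\le\chi\le1$. Then \eqref{criterion} gives
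\begin{equation}\label{life}
C=2\lambda^2\rho(\nu)\max\left\{0,\ \mathcal N_*\left[1+O(L)+O(e^{-q\mathcal N})\right]-\mathcal N\right\}~,\qquad\mathcal N_*=\frac{|A_q|}{\rho(\nu)\,L^{q}}~.
\end{equation}
The concurrence therefore decreases linearly, and it vanishes after $\mathcal N_*[1+O(L)]$ e-folds. Horizon exit occurs much earlier, after $\ln(1/L)$ e-folds. Perturbation theory covers the whole decay when the damping is small, $\lambda^2\rho(-\nu)\mathcal N_*\ll1$. The rapid decay found for a minimally coupled field in \cite{KN1} does not occur here, because a gradient coupling is insensitive to the infrared growth of $\phi$.

\section{Range of the entanglement beyond the horizon}\label{range}

We now allow arbitrary real switching functions in $C_c^\infty(0,\infty)$, of any duration and either sign. Define
\begin{equation}
\mathcal R(\nu,L)=\sup_{\chi_A,\chi_B\neq0}\frac{|M|}{\sqrt{P_AP_B}}~,\qquad L_*(\nu)=\sup\{L:\mathcal R(\nu,L)>1\}~.
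\end{equation}
A protocol at separation $L'>L$ is equivalent to a protocol at separation $L$ delayed by $\ln(L'/L)$. Hence $\mathcal R$ is non-increasing in $L$. Entanglement can thus be generated for every $L<L_*$ and for no $L>L_*$. By \eqref{life}, $L_*>0$.

\subsection{A bound at every frequency}

Since $\rho$ is positive and decreasing, $w\ge\frac12\rho(\nu)$. Hence $P_j\ge\frac12\rho(\nu)\|\chi_j\|^2$, where the norm is that of $L^2(0,\infty)$. For $L>1$ we bound \eqref{WS} and \eqref{WG} using $\tau^2<1$, and apply the Cauchy--Schwarz inequality with $\|u^n\|^2=1/(2n)$. This gives
\begin{equation}\label{crude}
\mathcal R^{\rm scalar}\le\frac{L^2(L^2+3)}{\rho(\nu)(L^2-1)^3}~,\qquad\mathcal R^{\rm graviton}\le\frac{1}{3\rho(\nu)(L^2-1)^3}~.
\end{equation}
The range is therefore finite. For example, when $\Omega\le H$, no protocol works beyond $8H^{-1}$ for the scalar or $3H^{-1}$ for the graviton.

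At high frequency these bounds grow exponentially. The true range is much smaller, because they make little use of the condition that $\chi_j$ vanishes for $t<0$.

\subsection{The sharp range at high frequency}

We fix $x=\nu/(2L)$ and let $\nu\to\infty$. The calculation has four steps.

\emph{Step 1: Expansion of the amplitude.} For $L>2$, the correlators have the absolutely convergent expansion $W_F=\sum c_{nn'}(u/L)^{y_n}(u'/L)^{y_{n'}}$. The sum is over $n,n'\ge0$ with $n+n'=2j$ even, and
\begin{align}
\text{scalar:}\quad&y_n=n+1~,&&c_{nn'}=(-1)^n\binom{2j}{n}\frac{2j+1}{2j-1}(n-1)(n'-1)~,\label{cS}\\
\text{graviton:}\quad&y_n=n+3~,&&c_{nn'}=(-1)^n\binom{2j}{n}\binom{j+2}{2}~.\label{cG}
\end{align}
For the scalar, this follows from writing \eqref{WS} as
\[
-\sum_j(\tau/L)^{2j}\left[(2j+1)\frac{uu'}{L^2}+(2j+2)(2j+3)\frac{(uu')^2}{L^4}\right]~.
\]
Consequently
\begin{equation}\label{Mseries}
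M=\sum c_{nn'}L^{-y_n-y_{n'}}\,\tilde\chi_A(\nu+iy_n)\,\tilde\chi_B(\nu+iy_{n'})~.
\end{equation}

\emph{Step 2: Factorization of the noise.} We use the factorization method of Szeg\H{o} and Wiener from prediction theory, which rests on the following standard facts \cite{DM}. A positive function $w$ with $\ln w/(1+\omega^2)$ integrable equals $|O|^2$ for an outer function $O$ in the upper half plane. This function is unique up to a phase, and $\ln|O|$ is the Poisson integral of $\frac12\ln w$. The Fourier transform maps $L^2(0,\infty)$ onto the Hardy space, on which multiplication by a bounded outer function has dense range.

Apply this to the weight in \eqref{Pw}. Since $w$ is even, we may take $O(-\bar z)=\overline{O(z)}$. Then $\tilde g_j=O\tilde\chi_j$ defines a real function $g_j\in L^2(0,\infty)$, and $P_j=\|g_j\|^2$.

These functions are dense in real $L^2(0,\infty)$. Indeed, $O/(1-iz)^3$ is bounded and outer. Also, the functions $(1+\partial_t)^3\chi$ are dense, because $(1-\partial_t)^3f=0$ has no non-zero square-integrable solution on $(0,\infty)$. Hence $\mathcal R$ is the supremum, over real unit vectors $g_A$ and $g_B$, of the modulus of
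\begin{equation}\label{Knu}
M=\int dt\,dt'\,g_A(t)g_B(t')e^{i\nu(t+t')}K_\nu(t,t')~,\qquad
K_\nu=\sum c_{nn'}\frac{(u/L)^{y_n}(u'/L)^{y_{n'}}}{O(\nu+iy_n)\,O(\nu+iy_{n'})}~.
\end{equation}
The convergence of this series is established below.

\emph{Step 3: The outer function at large $\nu$.} Put $z=\nu+i\zeta$, so that the boundary point $\omega=\nu-\xi$ corresponds to $\zeta=i\xi$. Let $\xi_0=\min(\xi,2\nu-\xi)$ and $\Lambda(\xi)=\max(\xi_0,0)$. Thus $\Lambda$ is a tent of height $\nu$ supported on $[0,2\nu]$.

Monotonicity gives $\rho(\xi_0)\le2w(\nu-\xi)\le2\rho(\xi_0)$. Detailed balance gives $\rho(\xi_0)=e^{-2\pi\Lambda}\rho(-|\xi_0|)$. Since $|\xi_0|\le|\xi|$, we can write
\begin{equation}\label{split}
2w(\nu-\xi)=e^{-2\pi\Lambda(\xi)}F_\nu(\xi)~,\qquad\rho(0)\le F_\nu(\xi)\le2\rho(-|\xi|)~.
\end{equation}
As $\nu\to\infty$, $F_\nu(\xi)$ tends pointwise to $\rho(-|\xi|)=e^{\pi|\xi|}|h(i\xi)|^2$. We treat the two factors in \eqref{split} separately.

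The outer function $O_\Lambda$ of the first factor is given by
\begin{equation}
\ln O_\Lambda=\zeta\ln\zeta+(\zeta-2i\nu)\ln(\zeta-2i\nu)-2(\zeta-i\nu)\ln(\zeta-i\nu)~.
\end{equation}
Indeed, this expression is bounded and analytic for ${\rm Re}\,\zeta>0$, and its real part at $\zeta=i\xi$ is $-\pi\Lambda(\xi)$. At fixed $\zeta=y>0$, expansion in $1/\nu$ gives $O_\Lambda=2^{-2i\nu}(y/e)^y(2i/\nu)^y[1+o(1)]$.

For the second factor, the logarithm of the outer function is, up to an imaginary constant,
\begin{equation}
\frac1{2\pi}\int d\xi\left[\frac1{\zeta-i\xi}-\frac{i\xi}{1+\xi^2}\right]\ln F_\nu(\xi)~.
\end{equation}
By \eqref{split}, $\ln F_\nu=O(\ln(2+|\xi|))$ uniformly in $\nu$, so we may take the limit inside the integral. The outer function of the limit is $h(\zeta)(e/\zeta)^\zeta$. This function has the right boundary modulus, and by Stirling's formula both it and its reciprocal are polynomially bounded. Multiplying the two factors, we obtain
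\begin{equation}\label{Olimit}
O(\nu+iy)=\frac{e^{i\theta_\nu}}{\sqrt2}\,h(y)\left(\frac{2i}{\nu}\right)^y[1+o(1)]~,
\end{equation}
where $\theta_\nu$ is real and independent of $y$.

We also need a bound that is uniform in $y$. We have
\[
\int\frac{\Lambda\,d\xi}{\xi^2+y^2}\le\ln\Big(1+\frac\nu y\Big)+1-\ln2~.
\]
The Poisson formula and the lower bound in \eqref{split} then give
\begin{equation}\label{Obound}
\frac{L^{-y}}{|O(\nu+iy)|}\le\sqrt{\frac{2}{\rho(0)}}\left(\frac{e}{2L}+\frac{ex}{y}\right)^y~.
\end{equation}
For $L\ge6$ and fixed $x$, the right side is $O(3^{-y})$. The coefficients satisfy $|c_{nn'}|=O(4^j(1+j)^2)$. Hence the series \eqref{Knu} converges in operator norm, uniformly in $\nu$, and we may insert \eqref{Olimit} term by term. Up to an overall phase, $K_\nu(t,t')$ converges in norm to $2\mathcal K(xe^{-t},xe^{-t'})$, where
\begin{equation}\label{K}
\mathcal K(v,v')=\sum_{n+n'=2j}(-1)^jc_{nn'}\frac{v^{y_n}v'^{\,y_{n'}}}{h(y_n)h(y_{n'})}~.
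\end{equation}
This kernel is real, symmetric and entire. Let $\mathcal K_x$ be the compact operator it defines on $L^2((0,x),dv/v)$. We identify this space with $L^2(0,\infty)$ through $v=xe^{-t}$.

\emph{Step 4: The reality condition.} Let $e_i$ be real orthonormal eigenfunctions of $\mathcal K_x$, ordered by decreasing modulus of the eigenvalue. Up to an arbitrarily small error in norm, we may keep finitely many of them. By the Riemann--Lebesgue lemma, the functions $\sqrt2\,e_i\cos\nu t$ and $\sqrt2\,e_i\sin\nu t$ become orthonormal as $\nu\to\infty$. Hence, uniformly for real $g$,
\begin{equation}
\sum_i\Big|\int dt\,e_i\,g\,e^{i\nu t}\Big|^2\le\left[\tfrac12+o(1)\right]\|g\|^2~.
\end{equation}
The factor $\frac12$ cancels the factor $2$ found in Step 3, so $\limsup\mathcal R\le\|\mathcal K_x\|$. The choice $g_A=g_B=\sqrt2\,e_1\cos\nu t$ attains this value in the limit. We have shown that
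\begin{equation}\label{limit}
\lim_{\nu\to\infty}\mathcal R\Big(\nu,\frac{\nu}{2x}\Big)=\|\mathcal K_x\|\qquad\text{for every }x>0~.
\end{equation}

The norm $\|\mathcal K_x\|$ is continuous in $x$ and tends to zero as $x\to0$. It is also strictly increasing. Otherwise an extremal eigenfunction on a smaller interval, extended by zero, would be an eigenfunction on a larger one. That is impossible, because eigenfunctions with non-zero eigenvalue are analytic.

We show next that the norm reaches $1$. There is thus a unique $x_*$ with $\|\mathcal K_{x_*}\|=1$. Since $\mathcal R$ is monotonic in $L$, Eq.~\eqref{limit} gives
\begin{equation}\label{sharp}
\lim_{\nu\to\infty}\frac{L_*(\nu)}{\nu}=c_*=\frac{1}{2x_*}~.
\end{equation}

\subsection{Value of the constant}

We bound $\|\mathcal K_x\|$ from above using its trace, and from below using the Rayleigh quotient $Q(x)$ of the trial function $v^3$. Both are evaluated with the identity
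\begin{equation}\label{Sigma}
\Sigma_\alpha(j)\equiv\sum_{n+n'=2j}\binom{2j}{n}\frac{(-1)^{j+n}}{(n+\alpha)!\,(n'+\alpha)!}=\frac{(2j)!}{j!\,(j+\alpha)!\,(2j+\alpha)!}~.
\end{equation}
This is the coefficient form of ${}_0F_1(;b;z)\,{}_0F_1(;b;-z)={}_0F_3(;b,\frac b2,\frac{b+1}2;-\frac{z^2}4)$, with $b=\alpha+1$ \cite{Erdelyi}.

\emph{Graviton.} We have $(2j)!\binom{j+2}{2}=\int_0^\infty dk\,\varpi(k)k^{2j}$, where $\varpi=e^{-k}(k^2+3k+3)/8>0$. Therefore
\begin{equation}\label{positive}
\mathcal K(v,v')=\int_0^\infty dk\,\varpi(k)\,{\rm Re}\big[\Phi_k(v)\overline{\Phi_k(v')}\big]~,\qquad\Phi_k(v)=\sum_n\frac{(ik)^nv^{y_n}}{n!\,h(y_n)}~.
\end{equation}
So $\mathcal K_x$ is positive, and $Q\le\|\mathcal K_x\|\le{\rm tr}\,\mathcal K_x$. From \eqref{Sigma},
\begin{align}
{\rm tr}\,\mathcal K_x&=120\sum_j\binom{j+2}{2}\Sigma_5(j)\frac{x^{2j+6}}{2j+6}\le\frac{x^6}{720}\left[1+\frac{x^2/56}{1-2x^2/105}\right]~,\\
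Q&=720\sum_j\binom{j+2}{2}\Sigma_6(j)\,x^{2j+6}\ge\frac{x^6}{720}\left[1+\frac{3x^2}{196}+\frac{x^4}{3920}\right]~.
\end{align}
The first inequality holds for $2x^2<105$. It uses the ratio of successive terms, $x^2(j+3)(2j+1)/[(j+1)(j+4)(j+6)(2j+7)]$, which never exceeds $2x^2/105$. The upper bound is below $0.996$ at $x=2.91$, and the lower bound is above $1.01$ at $x=2.93$. Hence $2.91<x_*<2.93$.

\emph{Scalar.} Here $1/h(y_n)=\sqrt3\,(n+2)/(n+3)!$. The sums over $n+n'=2j$ therefore contain the polynomial $(n-1)(n'-1)(n+2)(n'+2)$. Expressing it through the products $(n+\alpha)(n'+\alpha)$ reduces the sum in the trace to $\Sigma_1-8(j+1)[\Sigma_2-(2j+5)\Sigma_3]$. The sum in $Q$ reduces to $\Sigma_2-(12j+20)\Sigma_3+20(j+3)(2j+3)\Sigma_4$. Simplifying, we find
\begin{align}
{\rm tr}\,\mathcal K_x&=3\sum_j\frac{2j+1}{2j-1}(2j^3+5j^2-j+2)\Sigma_3(j)\,x^{2j+2}=-\frac{x^2}{6}+\frac{x^4}{20}+\frac{x^6}{280}+\frac{49x^8}{259200}+\dots~,\\
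Q&=36\sum_j\frac{2j+1}{2j-1}(2j^4+9j^3+7j^2+2)\Sigma_4(j)\,x^{2j+2}=-\frac{x^2}{8}+\frac{x^4}{20}+\frac{67x^6}{20160}+\frac{47x^8}{302400}+\dots~.
\end{align}
All omitted terms are positive, so $Q(2.2)>1.02$. In the trace, the ratio of successive terms is at most $x^2/14$ from $j=3$ onwards, so ${\rm tr}\,\mathcal K_2<0.44$.

The scalar kernel is not positive, and we separate its terms with $n=0$ or $n'=0$:
\begin{equation}
\mathcal K=\mathcal K^++f_0\otimes f_1+f_1\otimes f_0~,\qquad f_0=v~,\qquad f_1=v\left[-\frac16+\frac{v^2}{10}-\frac{v^4}{168}+\dots\right]=v\left[\frac16-\int_0^1dk\,k^2\cos kv\right]~.
\end{equation}
The remainder $\mathcal K^+$ is positive. It has the form \eqref{positive} with $\varpi=e^{-k}(1+2/k+2/k^2)$, with the sum in $\Phi_k$ restricted to $n\ge2$ and each term multiplied by $n-1$.

On $(0,2)$, the function $f_1/v$ increases from $-\frac16$ to a value below $\frac16$. Hence $\|f_0\|\|f_1\|\le\frac13$. The alternating series also gives $\langle f_0,f_1\rangle\ge-\frac13+\frac25-\frac4{63}>0$. The rank-two part has eigenvalues $\langle f_0,f_1\rangle\pm\|f_0\|\|f_1\|$, and ${\rm tr}\,\mathcal K_2^+={\rm tr}\,\mathcal K_2-2\langle f_0,f_1\rangle$. The spectrum of $\mathcal K_2$ thus lies between $-\frac13$ and ${\rm tr}\,\mathcal K_2+\frac13<1$. Hence $2<x_*<2.2$. Together with \eqref{sharp}, these two estimates establish \eqref{main}.

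The same four steps apply to the conformally coupled detectors of \cite{VM,Nambu}. There $W=D^{-1}$, $h=\Gamma(1+y)$, $y_n=n+1$ and $c_{nn'}=(-1)^n\binom{2j}{n}$. The kernel is positive, with $\varpi=e^{-k}$. The trial function $v$ and the trace give $x^2/2+x^4/36\le\|\mathcal K_x\|\le(x^2/2)/(1-x^2/12)$ for $x^2<12$. Hence $1.3<x_*<1.35$ and $0.37<c_*<0.39$. The limit $2H^{-1}$ found for that model is therefore a property of Gaussian switching.

\section{Conclusion}

Including the fluctuations of the mediating field changes the picture of entanglement between comoving oscillators in dS. The pair amplitude saturates at late times, as found in \cite{CMP}, but the Gibbons--Hawking noise keeps growing. Entanglement created inside the horizon therefore ends after the time given in \eqref{life}. The switching-independent part of the amplitude is suppressed by a Bose factor relative to what exchange alone would give.

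Beyond the horizon there is a sharp boundary. Two oscillators can be entangled across arbitrarily many Hubble radii, but only if their frequency grows in proportion to the distance. Past $d_*\simeq c_*\Omega/H^2$, no switching functions succeed. The scalar and the graviton have different ranges and different lifetime exponents, so their effects are not related by a rescaling of the coupling.

These results hold at leading order in the coupling, for pointlike oscillators on prescribed geodesics that vibrate along their separation. The linear law is asymptotic in $\Omega/H$, and at finite frequency we have the explicit bound \eqref{crude}. The law decides whether entanglement can be generated. It does not imply that the amount is large, and the profiles that approach the boundary are specially tuned. Finding the range at strong coupling, or with switching functions restricted to one sign, remains open.

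\end{document}
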